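# Optimal Coresets for Multiple $\ell_p$ Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

A *strong coreset* for multiple $\ell_p$ regression with $d$ features and $m$ responses is a weighted subset of examples that preserves the cost of every solution up to a factor $1\pm\varepsilon$. Woodruff and Yasuda constructed such coresets with size independent of $m$ and optimal up to logarithmic factors. We determine the optimal size up to a constant factor for every $p>0$. It is $\Theta(d/\varepsilon^2)$ for $0<p\le2$, with absolute constants, and $\Theta_p(d^{p/2}/\varepsilon^p)$ for $p>2$.

For $p>2$ we also obtain polynomially smaller coresets when $m$ is limited. The size is the sum of a single response term and $O(\min\{dm^{1-2/p}\varepsilon^{-2},d^{p/2}\varepsilon^{-p}\})$, and the latter term is necessary for all $m\ge\varepsilon^{-p}$. Finally, preserving only the minimizer under a subspace constraint takes $O_p(d/\varepsilon)$ examples for $1<p\le2$ and $O_p(d^{p/2}/\varepsilon^{p-1})$ examples for $p>2$, matching known lower bounds.

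## 1 Introduction

In multiple $\ell_p$ regression, we are given a design matrix $A\in\mathbb R^{n\times d}$ with rows $a_i$ and a response matrix $B\in\mathbb R^{n\times m}$ with rows $b_i$. A solution $X\in\mathbb R^{d\times m}$ has cost
$$\|AX-B\|^p=\sum_{i=1}^n c_i(X),\qquad c_i(X):=\|X^\top a_i-b_i\|^p .$$
Throughout, $\|\cdot\|$ is the entrywise $\ell_p$ norm (a quasinorm if $p<1$), and $|\cdot|$ is the Euclidean norm. We call $c(X)\in\mathbb R^n$ the *cost vector* of $X$. We ask how many rows must be kept to evaluate the cost of every solution.

**Definition 1.1** (Strong coreset). Weights $w\in\mathbb R^n_{\ge0}$ form a *strong $\varepsilon$-coreset* if
$$\sum_i w_ic_i(X)=(1\pm\varepsilon)\|AX-B\|^p\qquad\text{for all }X\in\mathbb R^{d\times m}.$$
The *size* of $w$ is its number of nonzero entries. When $B=0$, we call $w$ an *$\varepsilon$-subspace embedding* of $A$.

The left side equals $\|S(AX-B)\|^p$ for the diagonal matrix with $S_{ii}=w_i^{1/p}$.

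### 1.1 Prior work

#### 1.1.1 A single response

For $m=1$, any subspace embedding of the matrix $[A,B]$ is a strong coreset. Lewis weight sampling gives size $\tilde O(d^{\max\{1,p/2\}}\varepsilon^{-2})$ [Lew78, BLM89, Tal90, LT91, CP15]. The logarithms were first removed for $p=2$ [BSS12] and for even $p$ [Sch11].

Recent work treats the other exponents. The bound $O_p(d/\varepsilon^2)$ is due to Reis and Rothvoss for $p=1$ [RR26] and to Dai and Kosov for $1<p<2$ [DK26a]. For $p<1$, [DK26b] gives $O_p(d\varepsilon^{-2/p}\log^{1/p}(2/\varepsilon))$. For $p>2$, Pellegrino and Teixeira [PT26] obtain $O_{p,\zeta}(d^{p/2}\varepsilon^{-2-\zeta})$ for every $\zeta>0$.

#### 1.1.2 Challenges for many responses

Applying these results to $[A,B]$ replaces $d$ by $d+m$. The closest work to ours is that of Woodruff and Yasuda [WY24], who removed the dependence on $m$. Their strong coresets have size
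$$O\big(d\varepsilon^{-2}\log^2 d\,\log(d/\varepsilon)\big)\quad(1\le p<2),\qquad O\big(d^{p/2}\varepsilon^{-p}\log^2 d\,\log(d/\varepsilon)\big)\quad(p>2).$$
They also proved a lower bound of $\Omega(d^{p/2}\varepsilon^{-p})$ for $p>2$. For $1\le p<2$ and $d\gtrsim\log(1/\varepsilon)$, a lower bound of $\tilde\Omega(d/\varepsilon^2)$ follows from [LWW21].

The argument of [WY24] needs a random sample that succeeds on each column of $B$ with probability close to $1$. Independent sampling cannot do this without a logarithm, because of coupon collecting. The logarithm-free theorems above instead choose weights for the given subspace, and weights that suit one column need not suit another. Thus the two lines of work do not combine directly.

### 1.2 Strong coresets for multiple $\ell_p$ regression

Our main result removes all logarithmic factors and covers every positive exponent.

**Theorem 1.2** (Optimal strong coresets). *For every $p>0$ and $\varepsilon\in(0,1)$, every instance $(A,B)$ has a strong $\varepsilon$-coreset of size*
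$$O(d/\varepsilon^2)\quad\text{if }0<p\le2,\qquad\qquad O_p(d^{p/2}/\varepsilon^p)\quad\text{if }p>2 .$$
*The constant in the first bound is absolute.*

Both bounds are tight for every $d$ and all sufficiently small $\varepsilon$ (Section 5).

For $p>2$, the hard instance of [WY24] has about $d^{p/2}\varepsilon^{-p}$ responses. We show that with fewer responses the size drops polynomially. Define
$$\Phi(\varepsilon):=\min\Big\{\frac{d\,m^{1-2/p}}{\varepsilon^2},\ \frac{d^{p/2}}{\varepsilon^p}\Big\}.$$

**Theorem 1.3** (Dependence on the number of responses). *Let $p>2$ and $\varepsilon\in(0,1)$.*

*(a) For every $\zeta>0$, there is a strong $\varepsilon$-coreset of size $O_{p,\zeta}\big(d^{p/2}\varepsilon^{-2-\zeta}+\Phi(\varepsilon)\big)$. If $p$ is an even integer, one can take $\zeta=0$.*

*(b) A randomized polynomial time algorithm finds, with probability at least $9/10$, a strong $\varepsilon$-coreset of size $O_p\big(d^{p/2}\varepsilon^{-2}\log(2d)+\Phi(\varepsilon)\big)$.*

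Theorem 5.2 shows that $\Omega_p(\Phi(\varepsilon))$ rows are necessary for small $\varepsilon$ and all $m\ge\varepsilon^{-p}$. Hence, for any fixed $\zeta>0$, the optimal size is $\Theta_{p,\zeta}(\Phi(\varepsilon))$ whenever $m\ge\max\{\varepsilon^{-p},d^{p/2}\varepsilon^{-\zeta}\}$.

For $m\le d^{p/2}$, part (a) matches the bound of [PT26] for one response. For example, when $m=d^{p/2}$ and $\varepsilon=d^{-1/2}$, Theorem 1.3 gives $\tilde O(d^{p/2+1})$ rows, while [WY24] gives $\tilde O(d^p)$.

We use the preprint [PT26] as a black box, and only when $p>2$ is not an even integer. Theorem 1.3(b) does not use it, and already implies Theorem 1.2 when $p>2$ and $\varepsilon^{p-2}\le1/\log(2d)$.

#### 1.2.1 Deleting rows by duality

As in [Tal90, RR20], we repeatedly delete a constant fraction of the rows. Following an idea of Eldan and Singh [ES18], we find each reweighting by maximizing a linear objective, here with a penalty for the error. If every objective fails, duality and the Sauer–Shelah lemma give a large set of rows on which the cost vectors realize all sign patterns. This use of Sauer–Shelah is in the spirit of Elton's theorem [Elt83]. It then remains to rule out such a set.

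#### 1.2.2 Removing the dependence on $m$ for $p\le2$

We combine the columns with $p$-stable coefficients, as in Indyk's sketch [Ind06]. This turns any nonnegative combination of cost vectors into a random single response problem. The key observation is that the law of the resulting response vector is, up to scaling, the same for every combination. So the number of shattered rows is controlled by the VC dimension of halfspaces in $\mathbb R^{d+1}$, whatever $m$ is.

#### 1.2.3 Cross terms for $p>2$

Stable laws do not exist for $p>2$. Instead we write
$$|u-b|^p=|u|^p+|b|^p+\Delta(u,b).$$
The first term gives one subspace embedding problem shared by all columns. We prove that the cross terms $\Delta$ satisfy a Gaussian width bound with no logarithm, which can be summed over the columns. The quantity $\Phi$ arises from this bound. The shattering argument then combines it with any existence theorem for subspace embeddings at the cost of a constant factor.

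### 1.3 Weak coresets for multiple $\ell_p$ regression

Following [WY24], let $G\in\mathbb R^{k\times m}$ and consider minimizing $\|AXG-B\|^p$ over $X\in\mathbb R^{d\times k}$. Weights $w$ form a *weak $\varepsilon$-coreset* if every minimizer of $\sum_iw_ic_i(XG)$ is a $(1+\varepsilon)$-approximate solution.

**Theorem 1.4** (Optimal weak coresets). *For $p>1$ and $\varepsilon\in(0,1)$, every instance $(A,B,G)$ has a weak $\varepsilon$-coreset of size $O_p(d/\varepsilon)$ if $p\le2$, and $O_p(d^{p/2}/\varepsilon^{p-1})$ if $p>2$.*

These sizes match the lower bounds of [WY24] and remove the logarithms from their upper bounds. Unlike their weights, ours depend on $B$ and $G$.

### 1.4 Open directions

Apart from Theorem 1.3(b), our upper bounds are existence results. They do not retain the input sparsity running time of [WY24].

**Question 1.5.** Can the sizes in Theorem 1.2 always be attained in polynomial time?

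Our lower bounds assume $m\ge\varepsilon^{-\max\{2,p\}}$, and for $p>2$ we do not settle the range where the single response term dominates. By Theorem 3.7, a subspace embedding bound of $O_p(d^{p/2}\varepsilon^{-2})$ would give $\zeta=0$ in Theorem 1.3(a).

**Question 1.6.** What is the optimal size for the remaining small values of $m$?

## 2 Preliminaries

The letters $C,c$ denote positive absolute constants, and $C_p,c_p$ denote constants depending on $p$. They may change from line to line. Giving row $i$ weight $w_i$ is the same as multiplying $(a_i,b_i)$ by $w_i^{1/p}$, so a weighted instance is again an instance.

### 2.1 $\ell_p$ Lewis weights and subspace embeddings

Our bounds increase with $d$, so we may assume that $A$ has rank $d$.

**Fact 2.1** (Lewis coordinates [Lew78, CP15, JLS22]). *After an invertible change of coordinates in $\mathbb R^d$, the following hold, with sums over nonzero rows.*

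- *If $1<p\le2$, then $\sum_i|a_i|^{p-2}a_ia_i^\top=I_d$. In particular $\sum_i|a_i|^p=d$.*
- *If $p>2$, then $|x|\le\|Ax\|$ for all $x$, and $\sum_i|a_i|^p\le(2d)^{p/2}$. These coordinates can be computed in polynomial time.*

For the second item, take one-sided Lewis weights $\ell_i$ and put $H=\sum_i\ell_i^{1-2/p}a_ia_i^\top$. These satisfy $\sum_i\ell_i\le2d$ and $a_i^\top H^{-1}a_i\le\ell_i^{2/p}$. By Hölder's inequality, the Euclidean norm given by $|x|^2=(2d)^{2/p-1}x^\top Hx$ has the stated properties.

**Theorem 2.2** (Subspace embeddings for $p>2$ [PT26, Theorem 1]). *Let $p>2$, $\zeta>0$ and $\eta\in(0,1)$. Every matrix with $d$ columns has an $\eta$-subspace embedding of size at most $C_{p,\zeta}\,d^{p/2}\eta^{-2-\zeta}$.*

For even $p$, this holds with $\zeta=0$ by applying [BSS12] to the vectors $a_i^{\otimes p/2}$ [Sch11].

### 2.2 Gaussian processes and VC dimension

We write $g$ for a standard Gaussian vector. The *width* of $T\subseteq\mathbb R^k$ is $\mathcal G(T)=\mathbb E\sup_{z\in T}|\langle g,z\rangle|$. The following facts are standard [LT91, Ver18].

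- **Contraction.** If $\phi_i$ is $L_i$-Lipschitz and $\phi_i(0)=0$, then $\mathbb E\sup_{z\in T}|\sum_ig_i\phi_i(z_i)|\le2\,\mathbb E\sup_{z\in T}|\sum_ig_iL_iz_i|$.
- **Sudakov's inequality.** $T$ is covered by at most $\exp(C\mathcal G(T)^2/u^2)$ Euclidean balls of radius $u$.
- **Concentration.** If $f$ is $L$-Lipschitz, then $\Pr[f(g)>\mathbb Ef(g)+u]\le e^{-u^2/(2L^2)}$. If $f$ is a seminorm and $q\ge1$, then $(\mathbb Ef(g)^q)^{1/q}\le C_q\,\mathbb Ef(g)$.
- **Comparison.** For uniformly random signs $\sigma$, we have $\mathbb E\sup_{z\in T}|\langle\sigma,z\rangle|\le\sqrt{\pi/2}\,\mathcal G(T)$.
- **VC classes.** A family $\mathcal F$ of subsets of $[k]$ with VC dimension at most $V\ge1$ satisfies $\mathbb E\max_{E\in\mathcal F}|\sum_{i\in E}\sigma_i|\le C\sqrt{Vk}$. Halfspaces in $\mathbb R^{d+1}$ have VC dimension $d+2$.
- **Sauer–Shelah lemma.** A family of subsets of $[k]$ with VC dimension at most $V$ has at most $\sum_{j\le V}\binom kj$ members.

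## 3 Strong coresets

### 3.1 Deleting a constant fraction of the rows

**Lemma 3.1** (Duality). *Let $K\subseteq\mathbb R^k$ be nonempty, compact, convex and symmetric, and let $t>0$. At least one of the following holds.*

*(i) Some $s\in[-1,1]^k$ has at least $k/200$ entries equal to $-1$ and satisfies $|\langle s,z\rangle|\le tk$ for all $z\in K$.*

*(ii) For every $\sigma\in\{\pm1\}^k$, some $z^\sigma\in K$ satisfies $z_i^\sigma=t\sigma_i$ for all but at most $k/100$ indices $i$.*

*Proof.* Fix $\sigma$. Let $(s,z)$ be a saddle point of $\langle s,t\sigma-z\rangle$, which is maximized over $s\in[-1,1]^k$ and minimized over $z\in K$. The value is nonnegative because $s=0$ is allowed. Therefore
$$\max_{z'\in K}|\langle s,z'\rangle|=\langle s,z\rangle\le t\langle s,\sigma\rangle\le tk .$$
By optimality of $s$, we have $|s_i|=1$ whenever $z_i\ne t\sigma_i$. If for some $\sigma$ there are more than $k/100$ such indices, then $s$ or $-s$ satisfies (i). Otherwise (ii) holds. ∎

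The next lemma disposes of the exceptional indices in (ii).

**Lemma 3.2** (Shattering with exceptions). *Let $\Sigma\subseteq\{\pm1\}^k$ have at least $2^{0.9k}$ elements. For each $\sigma\in\Sigma$, let $T_\sigma\subseteq[k]$ have size at most $k/50$. Then there is $J\subseteq[k]$ with $|J|>k/10$ such that every element of $\{\pm1\}^J$ is the restriction of some $\sigma\in\Sigma$ with $T_\sigma\cap J=\emptyset$.*

*Proof.* By the binary entropy bound, at most $2^{0.15k}$ subsets of $[k]$ have size at most $k/50$. So one set $T$ equals $T_\sigma$ for at least $2^{0.75k}$ vectors $\sigma$. These vectors have at least $2^{0.73k}$ distinct restrictions to $[k]\setminus T$. Since $\sum_{j\le k/10}\binom kj\le2^{0.47k}$, the Sauer–Shelah lemma gives a shattered set $J\subseteq[k]\setminus T$ with $|J|>k/10$. ∎

### 3.2 The case $0<p\le2$

Let $\mathcal C$ be the closed convex cone generated by the cost vectors $c(X)$. For a standard Gaussian variable $\xi$, define
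$$h(y)=1-\mathbb E\,e^{-y|\xi|^p},\qquad y\ge0.$$
The function $h$ is increasing. Uniformly in $p\in(0,2]$, it satisfies
$$h'(y)=\mathbb E\,|\xi|^pe^{-y|\xi|^p}\ge e^{-4y}\Pr[1\le|\xi|\le2].\tag{1}$$

**Lemma 3.3** (Stable averaging). *For every $J\subseteq[n]$ and uniformly random signs $\sigma$,*
$$\mathbb E\sup_{y\in\mathcal C}\Big|\sum_{i\in J}\sigma_ih(y_i)\Big|\le C\sqrt{d|J|}.$$

*Proof.* By continuity, it suffices to consider $y=\sum_{l=1}^L\mu_lc(X_l)$ with all $\mu_l>0$. Put $\mu=\sum_l\mu_l$. Let $\theta_1,\dots,\theta_L\in\mathbb R^m$ be independent standard symmetric $p$-stable vectors, so that $\mathbb Ee^{\mathrm i\langle v,\theta_l\rangle}=e^{-\|v\|^p}$. Define
$$x=\sum_l\mu_l^{1/p}X_l\theta_l,\qquad\theta=\sum_l(\mu_l/\mu)^{1/p}\theta_l .$$
Then $\theta$ is again a standard $p$-stable vector. In particular, its law does not depend on $y$.

The random variable
$$U_i=\langle a_i,x\rangle-\mu^{1/p}\langle b_i,\theta\rangle=\sum_l\mu_l^{1/p}\langle X_l^\top a_i-b_i,\theta_l\rangle$$
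has characteristic function $u\mapsto e^{-y_i|u|^p}$. Let $\phi(u)=1-e^{-u^2/2}=1-\mathbb Ee^{\mathrm i\xi u}$. By Fubini's theorem, $h(y_i)=\mathbb E\phi(U_i)$. Hence, for every $\sigma$,
$$\Big|\sum_{i\in J}\sigma_ih(y_i)\Big|\le\mathbb E_\theta\sup_{x'\in\mathbb R^d,\,\lambda\in\mathbb R}\Big|\sum_{i\in J}\sigma_i\,\phi\big(\langle a_i,x'\rangle-\lambda\langle b_i,\theta\rangle\big)\Big| .\tag{2}$$
The right side does not depend on $y$, so it also bounds the supremum over $y$.

Now fix $\theta$. We have
$$\phi(u)=\int_0^\infty\big(\mathbf 1[u>v]+\mathbf 1[-u>v]\big)\phi'(v)\,dv,$$
where $\phi'$ is a probability density on $(0,\infty)$. So the supremum in (2) is at most $2\max_E|\sum_{i\in E}\sigma_i|$, where $E$ ranges over the subsets of $J$ that halfspaces cut from the points $(a_i,\langle b_i,\theta\rangle)\in\mathbb R^{d+1}$. By the VC bound, its expectation over $\sigma$ is at most $C\sqrt{d|J|}$. Averaging over $\theta$ completes the proof. ∎

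**Lemma 3.4** (One reduction step). *There is $s\in[-1,1]^n$ with at least $n/200$ entries equal to $-1$ such that, for all $X$,*
$$|\langle s,c(X)\rangle|\le C\sqrt{d/n}\;\|AX-B\|^p .$$

*Proof.* Let $Y=\{y\in\mathcal C:\sum_iy_i\le n\}$. Apply Lemma 3.1 to $K=Y-Y$ with $t=C_0\sqrt{d/n}$. Since $0\in Y$, we have $Y\subseteq K$, and alternative (i) gives the claim by scaling.

Suppose that (ii) holds. Lemma 3.2 gives a set $J$ with $|J|>n/10$ such that every $\sigma\in\{\pm1\}^J$ has $y,y'\in Y$ with $y_i-y_i'=t\sigma_i$ for all $i\in J$. Since $h$ is increasing, every term $\sigma_i(h(y_i)-h(y_i'))$ with $i\in J$ is nonnegative.

At most $n/20$ indices have $y_i+y_i'>40$. By (1), each remaining index of $J$ contributes at least $ct$. Thus
$$\sum_{i\in J}\sigma_ih(y_i)-\sum_{i\in J}\sigma_ih(y_i')\ge ct|J|/2 .$$
Averaging over $\sigma$ and applying Lemma 3.3 gives $t\le C\sqrt{d/n}$. This is false for a sufficiently large absolute constant $C_0$. ∎

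*Proof of Theorem 1.2 for $p\le2$.* Give row $i$ the weight $1+s_i$, delete the rows of weight zero, and repeat while more than $n_0$ rows remain. The number of rows shrinks by a factor of at most $199/200$ in each step. So the relative errors $t_j$ of the steps satisfy $\sum_jt_j\le C\sqrt{d/n_0}$. For a suitable $n_0=O(d/\varepsilon^2)$, this sum is at most $\varepsilon/2$. Then $\prod_j(1-t_j)\ge1-\varepsilon$ and $\prod_j(1+t_j)\le1+\varepsilon$. ∎

### 3.3 Reduction to subspace embeddings

In this subsection $p>1$. The range $1<p\le2$ and the parameter $r$ below are needed only for weak coresets. Define
$$\Delta(u,b)=|u-b|^p-|u|^p-|b|^p,\qquad\Delta_i(X)=\sum_{j=1}^m\Delta\big((AX)_{ij},B_{ij}\big),$$
so that $c_i(X)=\|X^\top a_i\|^p+\|b_i\|^p+\Delta_i(X)$.

**Definition 3.5.** Let $\delta>0$ and $r\in(0,1]$. Weights $w=\mathbf 1+s\ge0$ are a *$(\delta,r)$-approximation* of $(A,B)$ if, for all $x$ and $X$,
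$$\Big|\sum_is_i|\langle a_i,x\rangle|^p\Big|\le\delta\|Ax\|^p,\tag{3}$$
$$\Big|\sum_is_i\|b_i\|^p\Big|\le\delta\|B\|^p,\tag{4}$$
$$\Big|\sum_is_i\Delta_i(X)\Big|\le\delta\big(r\|B\|^p+r^{1-p}\|AX\|^p\big).\tag{5}$$

These approximations compose. Suppose that we apply $(t_j,r)$-approximations in succession, each to the current weighted instance, with $\sum_jt_j\le1/2$. By (3) and (4), the quantities $\|Ax\|^p$ and $\|B\|^p$ never exceed twice their original values. Since $\Delta$ is $p$-homogeneous, the errors telescope. So the final weights are a $(2\sum_jt_j,r)$-approximation of the original instance.

Work in the coordinates of Fact 2.1, and let $M^p=\frac8n\sum_i|a_i|^p$. Call row $i$ *light* if
$$|a_i|\le M,\qquad\|b_i\|^p\le\frac8n\|B\|^p,\qquad\sum_{j:\,Be_j\ne0}\frac{|B_{ij}|^p}{\|Be_j\|^p}\le\frac{8m}n .$$
By Markov's inequality, the set $I$ of light rows has size at least $n/2$. Put
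$$\gamma(n)=\begin{cases}\sqrt{d/n}&1<p\le2,\\[2pt]\sqrt{d^{p/2}/n}+\min\Big\{\sqrt{dm^{1-2/p}/n},\ (d^{p/2}/n)^{1/p}\Big\}&p>2.\end{cases}$$

The following estimate is the main technical ingredient. We prove it in Appendix A.

**Theorem 3.6** (Width of the cross terms). *For $p>1$, $r\in(0,1]$ and $B\ne0$,*
$$\mathbb E\sup_X\frac{\big|\sum_{i\in I}g_i\Delta_i(X)\big|}{r\|B\|^p+r^{1-p}\|AX\|^p}\le C_p\,\gamma(n).$$

**Theorem 3.7** (Reduction). *Let $p>1$ and $D,\rho\ge1$. Suppose that every matrix with $d$ columns has an $\eta$-subspace embedding of size at most $D\eta^{-\rho}$ for every $\eta\in(0,1)$. Then for all $\delta,r\in(0,1]$, every instance has a $(\delta,r)$-approximation of size*
$$O_{p,\rho}\big(D\delta^{-\rho}+d\delta^{-2}\big)\ \text{ if }p\le2,\qquad O_{p,\rho}\big(D\delta^{-\rho}+d^{p/2}\delta^{-2}+\Phi(\delta)\big)\ \text{ if }p>2 .$$

*Proof.* Assume $n>40D$. Let $t=t(n)=C_0\big(\gamma(n)+(D/n)^{1/\rho}\big)$, where $C_0$ is a large constant depending on $p$. We first find a $(t,r)$-approximation with at least $n/400$ zero weights.

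Let $k=|I|$. Define $K_1\subseteq\mathbb R^I$ to be the closed symmetric convex hull of the vectors
$$n\,\big(|\langle a_i,x\rangle|^p\big)_{i\in I},\qquad\|Ax\|\le1.$$
Define $K_2$ to be the closed symmetric convex hull of the vectors
$$\frac{n\,(\|b_i\|^p)_{i\in I}}{\|B\|^p}\qquad\text{and}\qquad\frac{n\,(\Delta_i(X))_{i\in I}}{r\|B\|^p+r^{1-p}\|AX\|^p},\quad X\in\mathbb R^{d\times m}.$$
If $B=0$, take $K_2=\{0\}$. The first of these vectors has Euclidean norm at most $\sqrt{8n}$. Together with Theorem 3.6, this gives $\mathcal G(K_2)\le C_p\,n\gamma(n)$. In particular $K_2$ is compact.

Apply Lemma 3.1 to $K=K_1+K_2$. Alternative (i) gives the desired weights, with $s_i=0$ outside $I$. Suppose instead that (ii) holds, and write $z^\sigma=u^\sigma+v^\sigma$ with $u^\sigma\in K_1$ and $v^\sigma\in K_2$.

For large $C_0$, Sudakov's inequality covers $K_2$ by at most $2^{0.1k}$ balls of radius $t\sqrt k/20$. So there are a center $v$ and a set $\Sigma$ of at least $2^{0.9k}$ sign vectors such that $|v^\sigma-v|\le t\sqrt k/20$ for all $\sigma\in\Sigma$. For each such $\sigma$, at most $k/100$ indices have $|v_i^\sigma-v_i|>t/2$. Hence
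$$\sigma_i(u_i^\sigma+v_i)\ge t/2\tag{6}$$
for all $i$ outside a set $T_\sigma$ of size at most $k/50$. Let $J$ be the set given by Lemma 3.2, so that $|J|>n/20$.

Apply the hypothesis to the rows in $J$, with $\eta=(2D/|J|)^{1/\rho}<1$. We obtain weights $w'\in\mathbb R^J$ of size at most $|J|/2$. The vector $e=w'-\mathbf 1$, extended by zero outside $J$, satisfies
$$\sum_i|e_i|\ge n/40,\qquad|\langle e,u\rangle|\le\eta n\quad\text{for all }u\in K_1 .$$
Choose $\sigma^+,\sigma^-\in\Sigma$ that agree on $J$ with the signs of $e$ and $-e$, and whose exceptional sets avoid $J$. By (6),
$$2\eta n\ge\langle e,u^{\sigma^+}-u^{\sigma^-}\rangle\ge t\sum_i|e_i|\ge tn/40 .$$
Thus $t\le80(40D/n)^{1/\rho}$, which is false for large $C_0$. So alternative (i) holds.

Now repeat this step while more than $n_0\ge40D$ rows remain, recomputing the coordinates and the light rows each time. For $\lambda\ge1$, we have $t(\lambda n)\le\lambda^{-1/\max\{2,p,\rho\}}t(n)$. The errors therefore sum to $O_{p,\rho}(t(n_0))$. This is at most $\delta/2$ for some $n_0$ of the stated order, and composition finishes the proof. ∎

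### 3.4 The case $p>2$

*Proof of Theorem 1.3, and of Theorem 1.2 for $p>2$.* Replace $B$ by the residual of a constant factor approximate solution, which can be found in polynomial time. We may then assume that $\|B\|\le2\|AX-B\|$ for all $X$, and hence that $\|AX\|\le3\|AX-B\|$. Summing (3) over the columns and adding (4) and (5), we see that a $(\delta,1)$-approximation is a strong $C_p\delta$-coreset.

Part (a) now follows from Theorems 2.2 and 3.7. Taking $\zeta=p-2$ gives Theorem 1.2.

For part (b), we use the following reduction step. Let $s_i$ be independent random signs on $I$, and let $s_i=0$ elsewhere. Replace $s$ by $-s$ if necessary, so that at least $n/4$ entries equal $-1$. Let $t$ be the least number for which $\mathbf 1+s$ satisfies (3)–(5) with $\delta=t$ and $r=1$. By comparison with Gaussians, Theorem 3.6 and Lemma A.2,
$$\mathbb E\,t\le C_p\Big(\gamma(n)+\sqrt{d^{p/2}\log(2d)/n}\Big).$$

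Repeat while more than $n_0$ rows remain. The row counts decrease geometrically, so the expected sum of the errors is at most $C_p$ times the displayed bound at $n=n_0$. For some $n_0$ of the order stated in (b), this is at most $\delta/20$, where $\delta=c_p\varepsilon$. By Markov's inequality and composition, the output is a $(\delta,1)$-approximation with probability at least $9/10$. Each step takes polynomial time by Fact 2.1. ∎

## 4 Weak coresets

*Proof of Theorem 1.4.* Subtract an optimal solution, so that $X=0$ minimizes $F(X)=\|AXG-B\|^p$. If $B=0$, a subspace embedding of constant accuracy suffices. Otherwise, scale so that $\|B\|=1$.

Let $q=\max\{2,p\}$. The gradient of $F$ vanishes at $0$. Uniform convexity of $\ell_p$ (see [WY24, Section 4.1]) therefore gives a constant $\kappa=\kappa(p)\in(0,1]$ with
$$F(X)-1\ge\kappa\|AXG\|^q\qquad\text{whenever }\|AXG\|\le1.\tag{7}$$

Put $r=\varepsilon^{1/q}$ and $\delta=\kappa r^{q-1}/6$. Let $w$ be a $(\delta,r)$-approximation from Theorem 3.7. For $p\le2$, the hypothesis of that theorem is supplied by Theorem 1.2 with $B=0$, and $w$ has size $O_p(d\delta^{-2})=O_p(d/\varepsilon)$. For $p>2$, it is supplied by Theorem 2.2 with $\zeta=p-2$, and $w$ has size $O_p(d^{p/2}\delta^{-p})=O_p(d^{p/2}\varepsilon^{1-p})$.

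Let $F_w$ be the weighted objective. If $\|AXG\|\le r$, then (3) and (5), applied to $XG$, give
$$\big|(F_w(X)-F_w(0))-(F(X)-1)\big|\le3\delta r=\kappa\varepsilon/2 .\tag{8}$$
By (7) and (8), we have $F_w(X)>F_w(0)$ whenever $\|AXG\|=r$. Since $F_w$ is convex, every minimizer $\hat X$ of $F_w$ satisfies $\|A\hat XG\|<r$. Now (8) and $F_w(\hat X)\le F_w(0)$ give $F(\hat X)\le1+\varepsilon$. ∎

## 5 Lower bounds

Both proofs compare a solution with its negative. If $w=\mathbf 1+v$ is a strong $\varepsilon$-coreset, then for every $X$,
$$\big|\langle v,c(-X)-c(X)\rangle\big|\le\varepsilon\sum_i\big(c_i(X)+c_i(-X)\big).\tag{9}$$

**Theorem 5.1.** *For all $p>0$, $d\ge1$, $\varepsilon\in(0,1)$ and $m\ge\varepsilon^{-2}$, some instance requires strong $\varepsilon$-coresets of size $\Omega(d/\varepsilon^2)$, with an absolute constant.*

*Proof.* If $\varepsilon>1/20$, take $A=I_d$ and $B=0$, for which all $d$ rows are needed. Otherwise, let $k=\lfloor\varepsilon^{-2}/400\rfloor\ge1$.

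There is a matrix $H\in\{\pm1\}^{k\times m}$ with
$$\sum_j|(H^\top u)_j|\ge m|u|/2\qquad\text{for all }u\in\mathbb R^k.$$
Indeed, for uniformly random $H$ and a unit vector $u$, each term has mean at least $1/\sqrt2$ by Khintchine's inequality. By symmetrization and Rademacher contraction [LT91], the largest deviation of the sum from its mean, over all unit $u$, has expectation at most $4\sqrt{km}\le m/5$.

Index the rows by $(l,i)\in[d]\times[k]$. Row $(l,i)$ has feature vector $e_l$ and response $H_i$, the $i$th row of $H$. If $X$ has rows $x_l\in\{\pm1\}^m$, then
$$c_{l,i}(X)=2^{p-1}\big(m-\langle x_l,H_i\rangle\big).$$
Let $v_l\in\mathbb R^k$ be the $l$th block of $v$, and take $x_l$ to be a sign vector of $H^\top v_l$. Then (9) gives $\sum_l|v_l|\le2\varepsilon dk$.

A block with $z$ zero weights has $|v_l|\ge\sqrt z\ge z/\sqrt k$. So at most $2\varepsilon\sqrt k\cdot dk\le dk/10$ of the $dk$ weights vanish. ∎

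For $p>2$, we take several copies of a variant of the hard instance of [WY24]. The copies use disjoint features but share their response columns.

**Theorem 5.2.** *For each $p>2$ there is $\varepsilon_p>0$ such that, for all $d\ge1$, $\varepsilon\le\varepsilon_p$ and $m\ge\varepsilon^{-p}$, some instance requires strong $\varepsilon$-coresets of size $\Omega_p(\Phi(\varepsilon))$.*

*Proof.* Let $Q=2^p+p^{p/2}$, $\varepsilon_p=1/(2Q)$ and $\delta=2Q\varepsilon\le1$. Set
$$k=\min\{d,\lfloor\varepsilon^2m^{2/p}\rfloor\},\qquad L=\lfloor d/k\rfloor,\qquad N=\lfloor k^{p/2}\delta^{-p}\rfloor .$$
Then $k\ge1$ and $1\le N\le m$. Applying Khintchine's inequality to normalized random sign vectors gives unit vectors $u_1,\dots,u_N\in\mathbb R^k$ with
$$\sum_{i\ne j}|\langle u_i,u_j\rangle|^p\le N^2(p/k)^{p/2}.$$

For $(l,i)\in[L]\times[N]$, create a row with feature vector $e_l\otimes u_i$ and response $e_i$, padded with zeros. Given signs $\sigma_{l,j}$, let block $l$ of column $j$ of $X$ be $\delta\sigma_{l,j}u_j$, and let all other entries be zero. Then
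$$c_{l,i}(X)=(1-\delta\sigma_{l,i})^p+\delta^p\sum_{j\ne i}|\langle u_i,u_j\rangle|^p .$$
Each of $X$ and $-X$ has total cost at most $QLN$. Moreover,
$$c_{l,i}(-X)-c_{l,i}(X)=\sigma_{l,i}\big((1+\delta)^p-(1-\delta)^p\big),$$
and the last factor is at least $2\delta$.

Take $\sigma$ to be a sign vector of $v$. Then (9) gives $\sum_{l,i}|v_{l,i}|\le\varepsilon QLN/\delta=LN/2$. Each zero weight contributes $1$ to this sum. So the coreset has size at least
$$LN/2=\Omega_p(dk^{p/2-1}\varepsilon^{-p})=\Omega_p(\Phi(\varepsilon)).\qquad∎$$

## A Gaussian process bounds

We keep the notation of Section 3.3.

### A.1 Contraction with few active coordinates

The contraction inequality charges for every coordinate. When each query activates only a few coordinates, the others cost only a logarithm. The proof perturbs the query by Gaussian noise, an idea from PAC-Bayesian margin bounds [LS02].

**Lemma A.1** (Localized contraction). *Let $u_1,\dots,u_k\in\mathbb R^d$ satisfy $|u_i|\le1$, and let $\Lambda\ge1$ and $N>0$. Suppose that every $x\in T\subseteq\mathbb R^d$ has $|x|\le\Lambda$ and has $|\langle u_i,x\rangle|\ge1/4$ for at most $N$ indices $i$. Let each $\phi_i$ be $1$-Lipschitz, bounded by $1$ in absolute value, and zero on $[-1,1]$. Then*
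$$\mathbb E\sup_{x\in T}\Big|\sum_ig_i\phi_i(\langle u_i,x\rangle)\Big|\le C\Lambda\sqrt{N\log(2+k/N)} .$$

*Proof.* We may assume that all $u_i$ are nonzero. Let $L=\log(2+k/N)$, and let $Q_x$ be the Gaussian measure with mean $x$ and covariance $I_d/(32L)$. For $z\in\mathbb R^d$, put
$$E(z)=\{i:|\langle u_i,z\rangle|\ge1/2\}.$$
For $x\in T$, the Gaussian tail bound gives
$$\mathbb E_{z\sim Q_x}|E(z)|\le N+2ke^{-L}\le3N.\tag{10}$$

The probability under $Q_x$ that $i\in E(z)$ is a function $\pi_i(v)$ of $v=\langle u_i,x\rangle$. For $|v|\ge1$, we have $\pi_i(v)\ge1/2$. We also have $|\pi_i'(v)|\le1/2$ there, because every one-dimensional Gaussian density is at most $1/2$ at distance at least $1/2$ from its mean. So $\psi_i=\phi_i/\pi_i$ is bounded by $2$, is $4$-Lipschitz, and vanishes at $0$.

Define
$$\Psi(z,g)=\sup_{x\in T}\Big|\sum_{i\in E(z)}g_i\psi_i(\langle u_i,x\rangle)\Big| .$$
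Since $\phi_i=\pi_i\psi_i$, every $x\in T$ satisfies
$$\Big|\sum_ig_i\phi_i(\langle u_i,x\rangle)\Big|\le\mathbb E_{z\sim Q_x}\Psi(z,g).\tag{11}$$

For fixed $z$, contraction gives $\mathbb E_g\Psi\le8\Lambda\sqrt{|E(z)|}$. Also, $\Psi$ is $2\sqrt{|E(z)|}$-Lipschitz in $g$. Let
$$V(z,g)=\max\big\{0,\ \Psi(z,g)/\sqrt{|E(z)|}-8\Lambda\big\},$$
with $V=0$ if $E(z)$ is empty. By concentration, $\Pr_g[V>v]\le e^{-v^2/8}$, and therefore $\mathbb E_ge^{V^2/16}\le2$.

The relative entropy of $Q_x$ with respect to $Q_0$ is $16L|x|^2\le16L\Lambda^2$. The Donsker–Varadhan inequality thus gives, for all $x\in T$ and all $g$,
$$\tfrac1{16}\,\mathbb E_{z\sim Q_x}V^2\le16L\Lambda^2+\log\mathbb E_{z\sim Q_0}e^{V^2/16}.$$
The right side does not depend on $x$. By Jensen's inequality,
$$\mathbb E_g\sup_{x\in T}\mathbb E_{z\sim Q_x}V^2\le CL\Lambda^2.$$
Finally, by Cauchy–Schwarz and (10), the right side of (11) is at most $\sqrt{3N}\big(8\Lambda+(\mathbb E_{z\sim Q_x}V^2)^{1/2}\big)$. Taking the supremum over $x$ and the expectation over $g$ proves the lemma. ∎

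We apply this lemma at dyadic heights. For $v>0$, let $\chi(v)=\max\{0,1-|\log_2v-1|\}$, and let $\chi(0)=0$. This function is Lipschitz and supported on $[1,4]$. It satisfies $\sum_{\tau\in2^{\mathbb Z}}\chi(v/\tau)=1$ for $v>0$.

Let $p>2$, $R>0$ and $\tau>0$, and let $I'\subseteq I$ have $k\ge1$ elements. Suppose that each $\phi_i$ vanishes on $[-\tau,\tau]$, is $\lambda$-Lipschitz, and is bounded by $\lambda\tau$. Then
$$\mathbb E\sup_{\|Ax\|\le R}\Big|\sum_{i\in I'}g_i\phi_i(\langle a_i,x\rangle)\Big|\le C\lambda MR\sqrt{N\log(2+k/N)},\qquad N=\min\{k,(4R/\tau)^p\}.\tag{12}$$
Indeed, $|\langle a_i,x\rangle|\le MR$ on light rows, so the left side is zero if $\tau\ge MR$. Otherwise, apply Lemma A.1 to the vectors $a_i/M$ and the queries $Mx/\tau$, with $\Lambda=MR/\tau$.

Our first application is used only in Theorem 1.3(b). Estimates for this process with a single logarithm also appear in [DKM26].

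**Lemma A.2.** *For $p>2$,*
$$\mathbb E\sup_{\|Ax\|\le1}\Big|\sum_{i\in I}g_i|\langle a_i,x\rangle|^p\Big|\le C_p\sqrt{d^{p/2}\log(2d)/n}.$$

*Proof.* Apply (12) to $|u|^p\chi(|u|/\tau)$, with $R=1$ and $\lambda=C_p\tau^{p-1}$. Only the heights $\tau<M$ contribute, and these satisfy $n\tau^p\le8(2d)^{p/2}$. So height $\tau$ contributes at most $C_pM\tau^{p/2-1}\sqrt{\log(2d)}$. Since $p>2$, the sum over dyadic $\tau<M$ is at most $C_pM^{p/2}\sqrt{\log(2d)}$. ∎

### A.2 Cross terms for one column

Let $b$ be a nonzero column of $B$, scaled so that $\|b\|=1$. In this subsection only, $b_i$ denotes its $i$th entry. Put $\nu=\min\{1,8m/n\}$, so that $|b_i|^p\le\nu$ for all $i\in I$. Define
$$Z_R=\sup_{\|Ax\|\le R}\Big|\sum_{i\in I}g_i\Delta(\langle a_i,x\rangle,b_i)\Big| .$$

**Lemma A.3** (One column, $p>2$). *For all $R>0$,*
$$\mathbb EZ_R\le C_p\big(M\nu^{1/2-1/p}R+M^{p/2}R^{p-1/2}\big).$$

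*Proof.* We have $\Delta(0,b_i)=0$. The mean value theorem gives
$$|\partial_u\Delta(u,b_i)|\le C_p|b_i|\,(|u|+|b_i|)^{p-2}.\tag{13}$$
Rows with $b_i=0$ contribute nothing. For the other rows, choose $\beta_i\in2^{\mathbb Z}$ with $\beta_i/2<|b_i|\le\beta_i$, and write
$$\Delta(u,b_i)=\phi_i^0(u)+\sum_{\tau\ge\beta_i}\phi_{i,\tau}(u),\qquad\phi_{i,\tau}(u)=\Delta(u,b_i)\,\chi(|u|/\tau),$$
where $\tau$ ranges over powers of two.

*Heights below the response.* The function $\phi_i^0$ is $\Delta(\cdot,b_i)$ times a cutoff that takes values in $[0,1]$, is $C/\beta_i$-Lipschitz, and vanishes for $|u|\ge2\beta_i$. By (13), $\phi_i^0$ is $C_p|b_i|^{p-1}$-Lipschitz. Since $|x|\le R$, contraction bounds the contribution of these functions by
$$C_pR\;\mathbb E\Big|\sum_{i\in I}g_i|b_i|^{p-1}a_i\Big|\le C_pRM\Big(\sum_{i\in I}|b_i|^{2p-2}\Big)^{1/2}\le C_pRM\nu^{1/2-1/p}.$$

*Heights above the response.* Fix powers of two $\beta\le\tau<MR$, and let $I'=\{i\in I:\beta_i=\beta\}$. This set has $k\le(2/\beta)^p$ elements. By (13), we may apply (12) to the functions $\phi_{i,\tau}$ with $\lambda=C_p\beta\tau^{p-2}$. Since $N\le k$,
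$$N\log(2+k/N)\le C_pN^{1-1/p}k^{1/p}\le C_p(R/\tau)^{p-1}\beta^{-1}.$$
So the pair $(\beta,\tau)$ contributes at most
$$C_p\,MR^{(p+1)/2}\,\beta^{1/2}\,\tau^{(p-3)/2}.$$
Summing over $\beta\le\tau$ gives $C_pMR^{(p+1)/2}\tau^{p/2-1}$. Since $p>2$, summing over $\tau<MR$ gives $C_pM^{p/2}R^{p-1/2}$. ∎

**Lemma A.4** (One column, $1<p\le2$). *For all $R>0$, we have $\mathbb EZ_R\le C_pM^{p/2}R$.*

*Proof.* The map $u\mapsto\operatorname{sgn}(u)|u|^{p-1}$ is Hölder continuous with exponent $p-1$ and constant at most $2$. So $\Delta(\cdot,b_i)$ is $2p|b_i|^{p-1}$-Lipschitz. By contraction, it suffices to bound $\mathbb E\sup_{\|Ax\|\le1}|\langle v,x\rangle|$, where $v=\sum_{i\in I}g_i|b_i|^{p-1}a_i$.

Let $q=p/(p-1)\ge2$, and let all sums range over nonzero rows of $A$. By Fact 2.1 and Hölder's inequality,
$$|\langle v,x\rangle|=\Big|\sum_l|a_l|^{p-2}\langle v,a_l\rangle\langle a_l,x\rangle\Big|\le W^{1/q}\|Ax\|,\qquad W=\sum_l|a_l|^{(p-2)q}|\langle v,a_l\rangle|^q .$$

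Put $\pi_{li}=|a_i|^{p-2}\langle a_i,a_l\rangle^2/|a_l|^2$. Fact 2.1 gives $\sum_i\pi_{li}=1$ and $\sum_l|a_l|^p\pi_{li}=|a_i|^p$. The Gaussian variable $\langle v,a_l\rangle$ has variance
$$|a_l|^2\sum_{i\in I}\pi_{li}|b_i|^{2p-2}|a_i|^{2-p}.$$
By Jensen's inequality and $(p-1)q=p$,
$$\mathbb EW\le C_p\sum_l|a_l|^p\sum_{i\in I}\pi_{li}|b_i|^p|a_i|^{(2-p)q/2}=C_p\sum_{i\in I}|b_i|^p|a_i|^{pq/2}\le C_pM^{pq/2}.$$
Hence $\mathbb EW^{1/q}\le C_pM^{p/2}$. ∎

### A.3 Summing over the columns

*Proof of Theorem 3.6.* Let $\kappa=1$ if $p\le2$, and $\kappa=p-1/2$ if $p>2$. In both cases $1\le\kappa<p$. By Fact 2.1, we have $M^{p/2}\le C_p\gamma(n)$, and also $M\nu^{1/2-1/p}\le C_p\gamma(n)$ when $p>2$. Since $r\le1$, Lemmas A.3 and A.4 give
$$\mathbb EZ_R\le C_p\,\gamma(n)\,r\,(R/r)^\kappa\qquad\text{for all }R\ge r .$$

Let $\lambda=(\kappa+p)/2$ and $\omega_j=\|Be_j\|$. Zero columns contribute nothing to $\Delta_i(X)$, so we omit them. Define
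$$Y_j=\sup_x\frac{\big|\sum_{i\in I}g_i\Delta(\langle a_i,x\rangle,B_{ij}/\omega_j)\big|}{r\max\{1,\|Ax\|/r\}^\lambda}.$$
Splitting the supremum at the radii $R=2^lr$ gives
$$\mathbb EY_j\le C_p\gamma(n)\sum_{l\ge0}2^{l(\kappa-\lambda)}\le C_p\gamma(n).$$
Each $Y_j$ is a seminorm of $g$. So for $q=p/(p-\lambda)$, we also have $(\mathbb EY_j^q)^{1/q}\le C_p\gamma(n)$.

Given $X$, put $\alpha_j=\|AXe_j\|/r$ and $P=\|B\|^p+r^{-p}\|AX\|^p$. The denominator in the theorem is $rP$. By homogeneity of $\Delta$ and Hölder's inequality,
$$\Big|\sum_{i\in I}g_i\Delta_i(X)\Big|\le r\sum_jY_j\,\omega_j^{p-\lambda}\max\{\omega_j,\alpha_j\}^\lambda\le r\Big(\sum_j\omega_j^pY_j^q\Big)^{1/q}P^{\lambda/p}.$$
Since $P\ge\sum_j\omega_j^p$, the supremum in the theorem is at most
$$\Big(\frac{\sum_j\omega_j^pY_j^q}{\sum_j\omega_j^p}\Big)^{1/q}.$$
By Jensen's inequality, its expectation is at most $\max_j(\mathbb EY_j^q)^{1/q}\le C_p\gamma(n)$. ∎
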